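\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Lh}{\mathcal{L}}
\newcommand{\uK}{\underline{K}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fl}{\mathbf{Fl}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\silo}{\xrightarrow{\;\sim\;}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{exmp}{Example}

\begin{document}
\title{Torsors and the pro-algebraic fundamental group\\ of a topological space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{D} Deninger attaches to a field $K$ and a pointed connected
topological space $(X,x)$ an affine group scheme $\pi_K(X,x)$, whose
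representations are the local systems of finite dimensional $K$-vector spaces
on $X$. Nothing is assumed about the local structure of $X$. His main
structural result, \cite{D} Theorem 2.5, concerns an algebraic quotient $G$ of
$\pi_K(X,x)$. It says that a space $P(G)$ over $X$, built from the regular
representation in the manner of Nori \cite{N}, is a $G(K)$-torsor, and that
\begin{equation}\label{eq:dense}
G=\overline{G(K)}
\end{equation}
as schemes. In particular $G$ is reduced, and it is constant if it is finite.
This leads to the comparison with the \'etale fundamental group of Kucharczyk
and Scholze \cite{KS}: by \cite{D} Theorem 3.6 there is an exact sequence
\begin{equation}\label{eq:seq}
1\longrightarrow\pi_K(X,x)^0\longrightarrow\pi_K(X,x)\longrightarrow
\pi_1^{\et}(X,x)_K\longrightarrow 1\;,
\end{equation}
and $\pi_K(X,x)^0$ is the limit of the groups $\pi_K(Y,y)$ over the pointed
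finite Galois coverings of $X$.

For locally connected $X$ one can prove \eqref{eq:dense} by passing to a
connected component of a covering, see \cite{D} Proposition 2.3 and compare
\cite{S} VI.1.1.2. In general such a component need not be a covering. The
proof in \cite{D} therefore constructs $P(G)$ from an ind-bundle of algebras,
writes this algebra as an equivariant reflexive coequalizer, deduces local
triviality from the resulting polynomial equations, and then obtains
\eqref{eq:dense} by descent. Deninger and Wibmer \cite{DW} later found an
easier proof that $\pi_K(X,x)$ is reduced, and even perfect, using Tannakian
criteria over perfect fields of positive characteristic. Reducedness does not
imply \eqref{eq:dense}, as the group $\mu_3$ over $\mathbb{Q}$ shows.

In this note we give short proofs of both theorems, for all $X$ and $K$. They
come from a universal property. For every algebraic group $H$ over $K$,
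\begin{equation}\label{eq:univ}
\Hom(\pi_K(X,x),H)=\{\text{pointed $H(K)$-torsors on $X$}\}/\cong\;.
\end{equation}
The right hand side only sees the abstract group $H(K)$. Since $G$ and
$\overline{G(K)}$ have the same rational points, \eqref{eq:dense} follows at
once. To prove \eqref{eq:univ} we write $H$ as the stabilizer of a subspace.
The frames of a flat bundle which respect this subspace then form the required
torsor, because a locally constant map on $X$ is constant. This is done in
section \ref{sec:2}. In section \ref{sec:3} we deduce \eqref{eq:dense} and
check that our torsor is $P(G)$. Section \ref{sec:4} treats finite coverings
and \eqref{eq:seq}. No result of \cite{D} or \cite{DW} is used.

The ingredients are classical. Cutting a torsor out of a frame bundle by
Chevalley's theorem on stabilizers is a familiar device in Tannakian theory,
see for instance \cite{Br}. Lemma \ref{orbit} is the usual way of reducing a
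structure group. It is the analogue of Zimmer's cocycle reduction lemma
\cite{Z}, with connectedness in place of ergodicity. Formula \eqref{eq:univ}
is modelled on the universal property of Nori's fundamental group scheme
\cite{N}; for a different object representing torsors without local
connectedness see \cite{Du}. Our contribution is the observation that these
tools suffice to prove Deninger's theorems.

\section{Homomorphisms to algebraic groups}\label{sec:2}

Throughout, $(X,x)$ is a pointed connected topological space and $K$ is a
field. An \emph{algebraic group} is an affine group scheme of finite type over
$K$, possibly non-reduced. A \emph{quotient} is a faithfully flat
homomorphism, equivalently one which is injective on coordinate rings. We use
the basic theory of affine group schemes as in \cite{W}. In particular,
comodules are unions of finite dimensional subcomodules, algebraic groups are
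linear, and an affine group scheme is the limit of its algebraic quotients. We
also need Chevalley's theorem, \cite{W} 16.1, in the following form.

\begin{quote}
{\bf (C)} If $G$ is a closed subgroup scheme of an algebraic group $H$, there
are a finite dimensional representation $W$ of $H$ and a subspace $L\subset W$
whose scheme-theoretic stabilizer is $G$.
\end{quote}

We recall the proof. Let $I\subset\Oh(H)$ be the ideal of $G$. Choose a finite
dimensional subrepresentation $W\subset\Oh(H)$ for right translation which
contains generators of $I$, and set $L=W\cap I$. Then $G$ preserves $L$. If
$h\in H(R)$ preserves $L\otimes R$, then $a(h)=(ha)(1)=0$ for all $a\in L$, so
that $h\in G(R)$.

A \emph{flat bundle} is a family of $K$-vector spaces $E\to X$ which is
locally of the form $U\times K^r$, with $K$ discrete. In local
trivializations a morphism is a locally constant matrix. Hence kernels, images
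and cokernels are flat bundles, and their ranks are constant on $X$. Flat
bundles thus form a rigid abelian tensor category $\Fl_K(X)$ with
$\mathrm{End}(\uK)=K$, and $E\mapsto E_x$ is exact and faithful. By definition
$\pi=\pi_K(X,x)$ is the group scheme of tensor automorphisms of this functor.
Tannaka duality, \cite{DM} Theorem 2.11 and Corollary 2.9, gives two facts.

\begin{quote}
{\bf (T1)} The functor $E\mapsto E_x$ is a tensor equivalence
$\Fl_K(X)\to\Rep_K(\pi)$. In particular the $\pi$-stable subspaces of $E_x$
are the fibres of the flat subbundles of $E$.

{\bf (T2)} For an affine group scheme $H$, a $K$-linear tensor functor
$\Rep_K(H)\to\Rep_K(\pi)$ which commutes with the forgetful functors is
restriction along a unique homomorphism $\pi\to H$.
\end{quote}

The image of $\pi$ in $\GL_{E_x}$ is the \emph{monodromy group} $G_E$ of $E$.

Let $\Gamma$ be a discrete group. A \emph{pointed $\Gamma$-torsor} is a space
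$Q$ over $X$ with a right $\Gamma$-action, locally isomorphic to
$U\times\Gamma$, together with a point $q\in Q_x$. A \emph{reduction} of $Q$
to a subgroup $\Delta$ is an open subset $Q'\ni q$ of $Q$ such that every
fibre $Q'_z$, $z\in X$, is a $\Delta$-orbit. Since $Q\to X$ is a local
homeomorphism, $Q'$ has local sections and is a pointed $\Delta$-torsor.

\begin{lemma}\label{orbit}
Let $(Q,q)$ be a pointed $\Gamma$-torsor, $S$ a left $\Gamma$-set and
$f:Q\to S$ a locally constant map with $f(p\gamma)=\gamma^{-1}f(p)$. Then
$f^{-1}(f(q))$ is a reduction of $Q$ to the stabilizer of $f(q)$.
\end{lemma}

\begin{proof}
For $z\in X$ the set $f(Q_z)$ is a $\Gamma$-orbit in $S$. Using local sections
of $Q$ we see that it is a locally constant function of $z$. As $X$ is
connected, it is always the orbit of $f(q)$. So the open set $f^{-1}(f(q))$
meets every fibre, and by equivariance it does so in one orbit of the
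stabilizer.
\end{proof}

Now let $H$ be an algebraic group and $(Q,q)$ a pointed torsor under the
discrete group $H(K)$. For $W$ in $\Rep_K(H)$ consider the flat bundle
\[
W_Q=Q\times^{H(K)}W\;,\qquad [ph,w]=[p,hw]\;,
\]
and identify its fibre at $x$ with $W$ by $w\mapsto[q,w]$. Then $W\mapsto W_Q$
is a $K$-linear tensor functor. By (T1) and (T2) there is a unique
homomorphism
\[
\rho_Q:\pi\longrightarrow H
\]
such that, for all $W$, the group $\pi$ acts on $(W_Q)_x=W$ through $\rho_Q$.
Let $\varphi:H\to H'$ be a homomorphism, and let $t:Q\to Q'$ be a pointed
$\varphi$-equivariant map over $X$ to a pointed $H'(K)$-torsor. For $W$ in
$\Rep_K(H')$ the map $[p,w]\mapsto[t(p),w]$ is an isomorphism $W_Q\to W_{Q'}$
which is the identity at $x$. Hence
\begin{equation}\label{eq:nat}
\rho_{Q'}=\varphi\circ\rho_Q\;.
\end{equation}

\begin{prop}\label{crit}
Let $G$ be a closed subgroup scheme of $H$. Then $\rho_Q$ factors through $G$
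if and only if $Q$ has a reduction to $G(K)$.
\end{prop}

\begin{proof}
A reduction gives a factorization by \eqref{eq:nat}. Conversely, assume that
$\rho_Q$ factors through $G$ and choose $L\subset W$ as in (C). Then $L$ is
$\pi$-stable, so it is the fibre at $x$ of a flat subbundle $\Lh\subset W_Q$.
Define a map from $Q$ to the set of subspaces of $W$ by
\[
f(p)=\{w\in W\mid [p,w]\in\Lh\}\;.
\]
We have $f(ph)=h^{-1}f(p)$ and $f(q)=L$. A local section of $Q$ trivializes
$W_Q$, and in this trivialization the fibres of $\Lh$ are locally constant.
Hence $f$ is locally constant. The stabilizer of $L$ in $H(K)$ is $G(K)$, and
Lemma \ref{orbit} gives the reduction.
\end{proof}

\begin{theorem}\label{univ}
For every algebraic group $H$, the map $Q\mapsto\rho_Q$ is a bijection from
the isomorphism classes of pointed $H(K)$-torsors on $X$ to $\Hom(\pi,H)$.
\end{theorem}

\begin{proof}
Let $\rho:\pi\to H$ be given and choose a closed embedding $H\subset\GL_V$. By
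(T1) the representation $V$ of $\pi$ is $E_x$ for a flat bundle $E$. The
isomorphisms $V\to E_z$, $z\in X$, form a $\GL(V)$-torsor $F$, pointed by the
identity of $V$. We have $V_F=E$ via $[p,v]\mapsto p(v)$, and therefore
$\rho_F=\rho$ as maps to $\GL_V$. By Proposition \ref{crit} the torsor $F$ has
a reduction $Q$ to $H(K)$, and $\rho_Q=\rho$ by \eqref{eq:nat}.

Suppose that $\rho_Q=\rho_{Q'}$. By \eqref{eq:nat} the homomorphism
$\pi\to H\times H$ attached to $Q\times_XQ'$ is $(\rho_Q,\rho_{Q'})$, so it
factors through the diagonal. Proposition \ref{crit} gives a reduction of
$Q\times_XQ'$ to the diagonal copy of $H(K)$. It projects isomorphically to
both $Q$ and $Q'$.
\end{proof}

\section{The algebraic quotients of $\pi_K(X,x)$}\label{sec:3}

For an algebraic group $G$ let $\overline{G(K)}$ be the Zariski closure of
$\Gamma=G(K)$ with its reduced structure. Its coordinate ring is the image of
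$\Oh(G)$ in the ring of functions $K^\Gamma$. The maps
$K^\Gamma\otimes K^\Gamma\to K^{\Gamma\times\Gamma}$, and
$K^\Gamma\otimes K'\to K'^{\,\Gamma}$ for a field extension $K'/K$, are
injective. Hence $\overline{G(K)}$ is a geometrically reduced subgroup scheme
of $G$.

We recall the definition of $P(G)$ for a quotient $\pi\to G$ from \cite{D},
section 2. Let $G$ act on $\Oh(G)$ by $(ga)(h)=a(g^{-1}h)$, and write $\Oh(G)$
as the union of its finite dimensional subrepresentations $W_i$. By (T1) these
correspond to flat bundles $A_i$, and $A=\varinjlim A_i$ is an algebra. The
space $P(G)$ is the subspace of $\varprojlim A_i^\vee$ whose fibre over $z$
consists of the $K$-algebra homomorphisms $A_z\to K$. Right translations
commute with the $G$-action on $\Oh(G)$. So they act on $A$, and $G(K)$ acts
on $P(G)$ from the right.

\begin{theorem}[\cite{D} Theorem 2.5]\label{main}
Let $(X,x)$ be a pointed connected space and $K$ a field.\\
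1) If $\alpha:\pi_K(X,x)\to G$ is an algebraic quotient, then
$G=\overline{G(K)}$. In particular $G$ is geometrically reduced. The space
$P(G)$ is a $G(K)$-torsor, namely the one with $\rho_{P(G)}=\alpha$.\\
2) For a flat bundle $E$, the group $G_E$ is the reduced Zariski closure of
$G_E(K)$ in $\GL_{E_x}$, and $E\cong P(G_E)\times^{G_E(K)}E_x$. Thus the
structure group of $E$ reduces to $G_E(K)$.\\
3) Every finite quotient of $\pi_K(X,x)$, and so every finite monodromy group,
is a constant group scheme.
\end{theorem}

\begin{proof}
1) By Theorem \ref{univ} we have $\alpha=\rho_Q$ for a pointed $G(K)$-torsor
$Q$. The subgroup $H=\overline{G(K)}$ has $H(K)=G(K)$, so $Q$ is also an
$H(K)$-torsor. By \eqref{eq:nat}, $\alpha$ factors through $H$. Since $\alpha$
is a quotient, $H=G$.

It remains to identify $P(G)$ with $Q$. Since $\alpha=\rho_Q$ we may take
$A_i=(W_i)_Q$. Every $p\in Q_z$ then gives an algebra isomorphism
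$\Oh(G)\to A_z$, $a\mapsto[p,a]$. Define $e:Q\to P(G)$ by
\[
e(p)([p,a])=a(1)\;,\qquad\text{so that}\qquad e(pg)([p,a])=a(g)\;.
\]
A section of $Q$ over an open set $U$ trivializes $Q$ and all the $A_i$ at
once. In these trivializations $e$ is the map
\[
U\times G(K)\longrightarrow U\times\Hom_{K\text{-alg}}(\Oh(G),K)\;,\qquad
(z,g)\longmapsto(z,\ev_g)\;.
\]
This is an equivariant bijection. The last factor has the topology of
pointwise convergence, which is discrete because $\Oh(G)$ is finitely
generated. Hence $e$ is an equivariant homeomorphism.

2) Apply 1) to $G=G_E$. The bundles $E$ and $(E_x)_{P(G)}$ define the same
representation of $\pi$, so they are isomorphic by (T1).

3) If $G$ is finite, then $G=\overline{G(K)}$ is a finite disjoint union of
copies of $\mathrm{spec}\,K$.
\end{proof}

This completes the proof of the structure theorem. The rest of this section is
not used later. Passing to the limit, we first recover \cite{D} Theorem 2.4.

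\begin{cor}\label{pro}
For an arbitrary quotient $\pi\to G$ the space $P=P(G)$ is a pseudo-torsor
under the pro-discrete group $G(K)$, i.e.\ $P\times G(K)\to P\times_XP$ is a
homeomorphism. A flat bundle whose representation factors through $G$ becomes
canonically trivial on $P$. The map $P\to X$ is surjective if $X$ is
path-connected or if $K$ is algebraically closed.
\end{cor}

\begin{proof}
The ring $\Oh(G)$ is the union of the rings $\Oh(G_j)$ of the algebraic
quotients of $G$, so $P=\varprojlim P(G_j)$. By Theorem \ref{main} each
$P(G_j)$ is a torsor, and $W_{P(G_j)}$ pulls back to $P(G_j)\times W$ for $W$
in $\Rep_K(G_j)$. This gives the first two assertions. A path from $x$ to $z$
lifts uniquely to each pointed covering $P(G_j)$, and the endpoints of the
lifts define a point of $P_z$.

For algebraically closed $K$ we argue with cosets, as in \cite{Wi}. By
\cite{B} III, \S7.4, Theorem 1, a directed projective system of non-empty sets
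has a non-empty limit if each set carries a family of subsets with these
properties: the family is closed under intersections; a subfamily whose finite
intersections are non-empty has non-empty intersection; and the transition
maps have their fibres in the families and send members to members. In
$P(G_j)_z$ take the empty set and the sets $pH(K)$, for closed subgroup
schemes $H\subset G_j$. The first property is clear, and the second holds
because $G_j$ is noetherian. The non-empty fibres of the transition maps are
orbits of the kernels. Finally, quotients of algebraic groups are surjective
on $K$-points because $K$ is algebraically closed, which gives the condition
on images.
\end{proof}

\begin{exmp}
For non-algebraic $G$ the space $P(G)$ need not be a torsor. Let $X$ be the
Hawaiian earring, with $x$ the common point of its circles. Each circle is a
retract of $X$, so some flat bundle on $X$ is non-trivial on it. Every
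neighbourhood of $x$ contains one of the circles. Hence $P(\pi)$, which
trivializes all flat bundles, has no section near $x$.
\end{exmp}

\begin{rem}
Theorem \ref{univ} also yields the perfectness proved in \cite{DW}. Let $K$ be
perfect of characteristic $p>0$. Every algebraic group is of the form
$H^{(p)}$, and the Frobenius $F_H:H\to H^{(p)}$ is bijective on $K$-points. By
Theorem \ref{univ} and \eqref{eq:nat}, every homomorphism $\pi\to H^{(p)}$ has
the form $F_H\circ\varphi=\varphi^{(p)}\circ F_\pi$. So $F_\pi$ has trivial
kernel and is a closed immersion. Thus every element of the reduced ring
$\Oh(\pi)$ is a $p$-th power.
\end{rem}

\section{Finite coverings and comparison with $\pi_1^{\et}(X,x)$}\label{sec:4}

For a finite or profinite group $\Gamma$ we write $\Gamma_K$ for the
associated group scheme over $K$. A \emph{pointed Galois covering} is a
connected pointed torsor under a finite group. Together with Theorem
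\ref{main}, the next result contains \cite{D} Theorem 2.6.

\begin{prop}\label{conn}
Let $(Q,q)$ be a pointed torsor under a finite group $\Gamma$. Then
$\rho_Q:\pi\to\Gamma_K$ is a quotient if and only if $Q$ is connected.
\end{prop}

\begin{proof}
The closed subgroup schemes of $\Gamma_K$ come from subgroups of $\Gamma$. By
Proposition \ref{crit}, $\rho_Q$ is therefore a quotient if and only if $Q$
has no reduction other than itself. A reduction is open, and it is closed
since its complement is a union of translates. So a connected $Q$ has no other
reduction.

Conversely, assume that $Q$ has no other reduction, and let $C\ni q$ be open
and closed in $Q$. The map $f(p)=\{\gamma\in\Gamma\mid p\gamma\in C\}$ to the
set of subsets of $\Gamma$ satisfies the hypotheses of Lemma \ref{orbit}. It
follows that $f$ is constant. As $1\in f(q)$, we get $C=Q$.
\end{proof}

\begin{prop}\label{cover}
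For a pointed Galois covering $u:(Y,y)\to(X,x)$ with group $\Gamma$ the
sequence
\[
1\longrightarrow\pi_K(Y,y)\longrightarrow\pi_K(X,x)
\xrightarrow{\;\rho_Y\;}\Gamma_K\longrightarrow 1
\]
is exact, where the first map is induced by $u^*$.
\end{prop}

\begin{proof}
By Proposition \ref{conn}, $\rho_Y$ is a quotient. Let $N$ be its kernel. For
a flat bundle $F$ on $Y$, the direct image $u_*F$ is a flat bundle with fibres
$\bigoplus_{y'\in Y_z}F_{y'}$, and $F$ is a quotient of $u^*u_*F$. A
homomorphism of affine group schemes is a closed immersion if every
representation of the source is a subquotient of a restricted one, \cite{DM}
Proposition 2.21 (b). So $\pi_K(Y,y)$ is a closed subgroup scheme $M$ of
$\pi$. We have $M\subset N$, because $u^*W_Y$ is trivial for all $W$ in
$\Rep_K(\Gamma)$.

Let $E$ be a flat bundle on $X$ and let $L\subset E_x$ be $M$-stable. By (T1)
for $Y$ we have $L=\Lh_y$ for a flat subbundle $\Lh\subset u^*E$. Then
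$u_*\Lh$ is a flat subbundle of $u_*u^*E=E\otimes u_*\uK$. Hence the subspace
\[
\bigoplus_{y'\in Y_x}\Lh_{y'}\;\subset\;\bigoplus_{y'\in Y_x}E_x
=E_x\otimes K^{Y_x}
\]
is $\pi$-stable. Now $u_*\uK=(K^\Gamma)_Y$ for the regular representation
$K^\Gamma$, so $N$ acts trivially on $K^{Y_x}$. Thus $N$ acts on each summand
$E_x$ separately, in the given way, and it preserves $\Lh_y=L$. By (C), the
image of $N$ in any algebraic quotient of $\pi$ is contained in that of $M$.
Therefore $N\subset M$.
\end{proof}

The finite coverings of $X$ form a Galois category, \cite{KS} Proposition 2.9,
and $\pi_1^{\et}(X,x)$ is the automorphism group of its fibre functor at $x$.
Consequently
\[
\pi_1^{\et}(X,x)=\varprojlim_{(Y,y)}\Gamma_Y\;,
\]
where $(Y,y)$ runs over the directed set of pointed Galois coverings and
$\Gamma_Y$ is the group of $Y$. The component $\gamma\in\Gamma_Y$ of an
element $\sigma$ is determined by $\sigma(y)=y\gamma$. By \eqref{eq:nat} the
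maps $\rho_Y$ are compatible, and they define a homomorphism
\[
\theta:\pi_K(X,x)\longrightarrow\pi_1^{\et}(X,x)_K\;.
\]

\begin{theorem}[\cite{D} Theorem 3.6]\label{etale}
Let $(X,x)$ be a pointed connected space and $K$ a field.\\
1) The map $\theta$ identifies $\pi_1^{\et}(X,x)_K$ with the maximal
pro-\'etale quotient of $\pi_K(X,x)$. The sequence \eqref{eq:seq} is exact,
and
\[
\pi_K(X,x)^0=\varprojlim_{(Y,y)}\pi_K(Y,y)\;.
\]
2) The representation of a flat bundle $E$ factors through $\theta$ if and
only if $E$ becomes trivial on a finite covering. In that case
$\sigma\in\pi_1^{\et}(X,x)$ acts on $E_x$ by parallel transport, that is, by
\[
E_x=(u^*E)_y\xleftarrow{\;\sim\;}H^0(Y,u^*E)\silo(u^*E)_{\sigma(y)}=E_x
\]
for any pointed Galois covering $u:(Y,y)\to(X,x)$ which trivializes $E$.
\end{theorem}

\begin{proof}
1) All $\rho_Y$ are quotients, hence so is $\theta$, and its target is
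pro-\'etale. A finite \'etale quotient of $\pi$ is constant by Theorem
\ref{main}. By Theorem \ref{univ} and Proposition \ref{conn} it is one of the
$\rho_Y$, so it factors through $\theta$. Thus $\theta$ is the maximal
pro-\'etale quotient, and its kernel is the identity component, cf.\ \cite{W}
6.7. This kernel is the intersection of the groups $\ker\rho_Y$, which are the
$\pi_K(Y,y)$ by Proposition \ref{cover}.

2) A representation factors through $\theta$ if and only if it factors through
some $\rho_Y$. By Proposition \ref{cover} the latter means that $\pi_K(Y,y)$
acts trivially, i.e.\ that $u^*E$ is trivial. Since every non-empty finite
covering receives a map from a Galois covering, the first claim follows. In
this situation $E=W_Y$ for a representation $W$ of $\Gamma_Y$, and the
sections of $u^*E$ are the maps $y'\mapsto[y',w]$. If $\sigma(y)=y\gamma$,
parallel transport sends $[y,w]$ to $[y\gamma,w]=[y,\gamma w]$, as required.
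\end{proof}

Part 2) shows that the identification in part 1) agrees with the one
constructed in \cite{D}.

\end{document}
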